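\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\PSh}{\mathbf{PSh}}
\newcommand{\Cont}{\mathbf{Cont}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\A}{\mathbb{A}}

\title{Essential geometric morphisms and distributivity pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Menni's problem, of characterising the toposes over which every essential geometric morphism is locally connected, is solved for a class containing all Boolean toposes and the Zariski and \'etale toposes of all schemes. The criterion is that internal filters closed under external intersections be principal. For arbitrary toposes this is shown to be necessary, and a variant of it to be sufficient. The classifying topos of a closed subgroup of $S_\infty$ has Menni's property exactly when the group has a complete left-invariant metric. The \'etale topos of a scheme has it exactly when the scheme is Jacobson, which answers a question of Hemelaer.
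\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $u:B \to A$ be a function and let $Z$ be a set over $B$. The dependent product of $Z$ along $u$ is the set over $A$ with fibres
\begin{equation}\label{eq:pi-in-sets}
(\Pi_uZ)_a = \prod_{ub=a} Z_b.
\end{equation}
This formula assembles $\Pi_uZ$ from pullbacks, products and sums. So a functor from $\Set$ to a topos which preserves limits and colimits must also preserve dependent products. In other words, every essential geometric morphism into $\Set$ is locally connected.

Now replace $\Set$ by the Schanuel topos, which consists of the continuous actions of the group $S_\infty$ of permutations of a countably infinite set $\A$. The object $\A$ is not a sum of points, even locally, and (\ref{eq:pi-in-sets}) says nothing about products indexed by it. The difference between the two kinds of product can be seen already on subobjects. Each element $x$ of an object $X$ has a least finite support, and an equivariant family $(U_x)_{x \in X}$ of cofinite subsets of $\A$ satisfies
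\[ U_x \supseteq \A \setminus \mathrm{supp}(x). \]
Hence the pointwise intersection of any set of such families is another one. On the other hand, the members of the single family $(\A \setminus \{a\})_{a \in \A}$ have empty intersection. So the cofinite filter, which underlies the freshness quantifier of Gabbay and Pitts \cite{GP}, is closed under external intersections without being principal. We shall see that any such filter produces an essential morphism which is not locally connected, and that in a large class of toposes there is no other obstruction.

The problem of characterising the toposes $\ca E$ such that every essential geometric morphism into $\ca E$ is locally connected was raised by Menni \cite{Menni}. It was taken up by Hemelaer \cite{Hemelaer}, who calls these toposes \emph{EILC}. He proved that Jacobson spaces and \'etendues, Boolean \'etendues and compact groups give EILC toposes. He also observed that essential subtoposes of an EILC topos are open, and proved that a presheaf topos is EILC only when its site is a groupoid. These necessary conditions exclude no Boolean topos, and he left open whether the \'etale topos of a Jacobson ring is EILC. Essential morphisms which fail to be locally connected in spite of having further good properties are constructed in \cite{GS,HR}.

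We express dependent products in Weber's language \cite{Weber} of \emph{distributivity pullbacks}. A distributivity pullback is terminal among certain pullback diagrams, and so its image under an inverse image functor has a canonical map to the corresponding terminal diagram, the usual comparison map for dependent products. In Section \ref{ssec:filter-from-morphism} we apply this to the universal quotient of an object. This turns a failure of local connectedness into a non-principal filter of equivalence relations in the base topos. In the other direction, in Section \ref{ssec:morphism-from-filter}, we regard a filter as a polynomial and glue along a quotient of its polynomial functor.

The two constructions match when the topos has \emph{enough Boolean pieces}, meaning that the closed Boolean subtoposes of its slices are jointly surjective. This holds for all Boolean elementary toposes, for sheaves on any $T_D$ space, for the Zariski and \'etale toposes of any scheme, and for all of Hemelaer's examples listed above. For such toposes Menni's problem is solved by Theorem \ref{thm:main}. We do not solve it for all toposes: outside this class our necessary and our sufficient conditions remain valid, but we do not show that they agree.

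For Grothendieck toposes the answer has a geometric form. A closed point of a space has no proper specialisations, and in Section \ref{sec:minimal} we call a geometric morphism with the analogous property \emph{minimal}. By Theorem \ref{thm:jacobson} every Grothendieck topos covered by minimal morphisms is EILC, and by Theorem \ref{thm:main-geometric} the converse holds when there are enough Boolean pieces.

These criteria are evaluated in Section \ref{sec:examples}. Theorem \ref{thm:boolean} says that a Boolean Grothendieck topos is EILC if and only if its morphisms are all generated from monomorphisms by sums and descent, so that a transfinite version of (\ref{eq:pi-in-sets}) is available. Theorem \ref{thm:cli} says that a closed subgroup of $S_\infty$ gives an EILC topos if and only if it has a complete left-invariant metric. Theorem \ref{thm:schemes} answers Hemelaer's question affirmatively and proves the converse.

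\emph{Notations}. Toposes are elementary unless stated otherwise, and we use their internal language freely. Standard facts about them are found in \cite{Elephant}. A geometric morphism $f$ is \emph{essential} when $f^*$ has a left adjoint $f_!$. A family of geometric morphisms is \emph{jointly surjective} when its inverse image functors are jointly conservative, or equivalently, when each proper subobject remains proper under one of them. We write $\Eq(S)$ for the internal poset of equivalence relations on $S$, and $\Cont(G)$ for the topos of continuous actions of a topological group $G$ on discrete sets.

\section{Elementary notions}
\label{sec:elementary}

Section \ref{ssec:dpb} recalls distributivity pullbacks and reduces Menni's problem to a question about counits. The filters in terms of which we answer it are defined in Section \ref{ssec:filters}, and Boolean pieces in Section \ref{ssec:pieces}.

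\subsection{Distributivity pullbacks.}
\label{ssec:dpb}
Let $z:Z \to B$ and $u:B \to A$ be morphisms of a topos. Following Section 2.2 of \cite{Weber}, a \emph{pullback around} $(u,z)$ is a diagram
\[ \xymatrix{M \ar[r] \ar[d] & Z \ar[r]^-{z} & B \ar[d]^{u} \\ N \ar[rr] && A} \]
whose boundary is a pullback, and a \emph{distributivity pullback} is a terminal such diagram. Terminality says that morphisms $Y \to N$ over $A$ correspond to morphisms $B \times_A Y \to Z$ over $B$, so that $N = \Pi_uZ$.

Let $f:\ca F \to \ca E$ be a geometric morphism. Then $f^*$ takes a distributivity pullback around $(u,z)$ to a pullback around $(f^*u,f^*z)$, and one obtains a \emph{comparison map} $f^*\Pi_uZ \to \Pi_{f^*u}f^*Z$. The morphism $f$ is \emph{locally connected} when all comparison maps are invertible. By \cite{BP} or \cite[C3.3.1]{Elephant}, this holds if and only if $f$ is essential and the canonical morphisms
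\begin{equation}\label{eq:frobenius}
f_!(X \times_{f^*A} f^*B) \longrightarrow f_!X \times_A B
\end{equation}
are invertible for all $X \to f^*A$ and $B \to A$. We call (\ref{eq:frobenius}) the \emph{Frobenius maps} of $f$.

\begin{lem}\label{lem:reduction}
Let $\ca E$ be a topos.
\begin{enumerate}
\item If $\ca E$ is EILC then so is each slice of $\ca E$.
\item Every Frobenius map of an essential morphism into $\ca E$ underlies a component of the counit $g_!g^* \to 1$, for some essential morphism $g$ into a slice of $\ca E$ such that $g_!1=1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1): Let $f$ be an essential morphism into $\ca E/C$. Its composite with $\ca E/C \to \ca E$ is essential, with leftmost adjoint $\Sigma_Cf_!$, where $\Sigma_C$ is the forgetful functor. This functor is conservative, and takes Frobenius maps of $f$ to Frobenius maps of the composite.

(2): In the situation of (\ref{eq:frobenius}) put $C=f_!X$. The unit $X \to f^*C$ determines $g:\ca F/X \to \ca E/C$ with $g^*Y = X \times_{f^*C} f^*Y$. The functor $g^*$ has a left adjoint given by applying $f_!$, and this preserves the terminal object. The counit at $C \times_A B$ is (\ref{eq:frobenius}).
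\end{proof}

\subsection{Complete filters.}
\label{ssec:filters}
Let $P$ be an internal poset in a topos and let $\Phi \subseteq P$. We write $\Phi(X)$ for the poset of morphisms $X \to P$ which factor through $\Phi$.

\begin{defn}\label{def:filter}
A \emph{complete filter} in $P$ is an upward closed subobject $\Phi$ such that $\Phi(X)$ has a least element $D(X)$ for every object $X$. It is \emph{principal} when each $D(X)$ is the restriction of $D(1)$ along $X \to 1$.
\end{defn}

We use this only for $P=\Omega^T$, when we speak of a complete filter \emph{on} $T$ and regard $D(X)$ as a subobject of $X \times T$, and for $P=\Eq(S)$. In both cases a complete filter is closed under finite meets. In a Grothendieck topos, completeness means that each $\Phi(X)$ is closed under all set-indexed meets. Principality means that, internally, every element of $\Phi$ lies above $D(1)$. The least dense subobjects associated with an essential subtopos, considered by Kelly and Lawvere \cite{KL}, give examples of complete filters on $1$.

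\begin{lem}\label{lem:D-covers}
Let $\Phi$ be a complete filter on $T$ and let $k:X' \to X$. Then $k \times 1$ maps $D(X')$ into $D(X)$, and onto $D(X)$ if $k$ is an epimorphism.
\end{lem}
\begin{proof}
The inverse image of $D(X)$ is in $\Phi(X')$, and so contains $D(X')$. Let $U$ be the image of $D(X')$. Its inverse image contains $D(X')$, and so is in $\Phi(X')$. When $k$ is an epimorphism it follows that $U \in \Phi(X)$, whence $D(X) \subseteq U$.
\end{proof}

The conditions on a topos $\ca E$ with which we shall be concerned are the following.
\begin{itemize}
\item[(F)] In every slice of $\ca E$, every complete filter on an object is principal.
\item[(U)] In every slice of $\ca E$, every complete filter in a poset of the form $\Eq(S)$ is principal.
\end{itemize}
Both are inherited by slices. Since $\Omega \cong \Eq(1+1)$, each implies that complete filters on $1$ are principal in every slice.

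\subsection{Boolean pieces.}
\label{ssec:pieces}
A subobject $V \subseteq T$ in $\ca E$ determines a closed subtopos $\ca B$ of $\ca E/T$, and thus a geometric morphism $p:\ca B \to \ca E$. A morphism into $\ca E/T$ factors through $\ca B$ exactly when its inverse image sends $V$ to $0$. Subobjects of $p^*X$ correspond, naturally in $X$, to subobjects of $X \times T$ containing $X \times V$. For $U \subseteq X$, the subobject $p^*U$ corresponds to $(U \times T) \cup (X \times V)$. See \cite[A4.5]{Elephant}.

\begin{defn}\label{def:pieces}
When $\ca B$ is Boolean we call $p$ a \emph{Boolean piece} of $\ca E$. We say that $\ca E$ has \emph{enough Boolean pieces} when its Boolean pieces are jointly surjective.
\end{defn}

For example the identity of a Boolean topos is a Boolean piece, and a locally closed point of a space $X$ is a Boolean piece of $\Sh(X)$.

\begin{lem}\label{lem:pieces}
Suppose that $\ca E$ has enough Boolean pieces, and let $V_0 \subseteq T_0$ be a proper subobject in a slice of $\ca E$. Then there are a morphism $T \to T_0$ and a proper subobject $V \subseteq T$, containing the inverse image of $V_0$, such that
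\begin{equation}\label{eq:coboolean}
\forall t \in T \;\; \forall \omega \in \Omega \;\; \big(\omega \vee (\omega \Rightarrow t \in V)\big).
\end{equation}
\end{lem}
\begin{proof}
Formula (\ref{eq:coboolean}) is a statement about $\ca E/T$, so we may work in $\ca E$ itself. Choose a Boolean piece, given by $V_1 \subseteq T_1$, in which $V_0$ remains proper. The subobject of $\Omega \times T_1$ defined by $\omega \vee (t \in V_1)$ has a complement among the subobjects containing $\Omega \times V_1$. Both this complement and $\Omega \times V_1$ are contained in the subobject defined by $\omega \Rightarrow t \in V_1$, so $V_1$ satisfies (\ref{eq:coboolean}). That formula is preserved by pulling back and by enlarging the subobject. Thus one may take $T=T_0 \times T_1$ and $V=(V_0 \times T_1) \cup (T_0 \times V_1)$.
\end{proof}

\section{Filters and essential morphisms}
\label{sec:filters-and-morphisms}

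In Sections \ref{ssec:morphism-from-filter} and \ref{ssec:filter-from-morphism} we prove, for an arbitrary topos, that (F) is necessary and that (U) is sufficient for being EILC. The two conditions are compared in Section \ref{ssec:characterisation}.

\subsection{An essential morphism from a filter.}
\label{ssec:morphism-from-filter}
Let $\Phi$ be a complete filter on $T$ in $\ca E$. It determines a polynomial
\[ T \longleftarrow \{(U,t) : t \in U \in \Phi\} \longrightarrow \Phi \longrightarrow 1. \]
The associated polynomial functor $L:\ca E/T \to \ca E$ sends $Y$ to the object of pairs $(U,s)$, where $U \in \Phi$ and $s$ is a section of $Y$ over $U$. Identify $(U,s)$ with $(U',s')$ when
\[ \{t \in U \cap U' : st=s't\} \in \Phi, \]
and denote by $\Gamma Y$ the resulting object of \emph{germs}. As $\Phi$ is closed under finite intersections, finitely many germs have representatives on a common member of $\Phi$, and finitely many equations between them hold on a common member. Hence $\Gamma$ preserves finite limits.

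By Artin gluing \cite{Wraith}, the triples $(X,Y,\xi)$ with $X \in \ca E$, $Y \in \ca E/T$ and $\xi:X \to \Gamma Y$ form a topos $\ca F$, in which finite limits are componentwise. For $C \in \ca E$ put
\[ f^*C=(C,\,C \times T,\,\kappa_C), \]
where $\kappa_C$ sends $c$ to the germ of the constant section at $c$. The functor $f^*$ preserves finite limits, and has the right adjoint $(X,Y,\xi) \mapsto X \times_{\Gamma Y} \Pi_TY$. So we have a geometric morphism $f:\ca F \to \ca E$. Informally, $\ca F$ is obtained by adjoining to the discrete space $T$ a limit point for $\Phi$.

\begin{prop}\label{prop:gluing}
The morphism $f$ is essential. If it is locally connected then $\Phi$ is principal.
\end{prop}
\begin{proof}
Given $(X,Y,\xi)$, choose an epimorphism $e:X' \to X$ and a lifting of $\xi e$ to $LY$. The lifting consists of $U \in \Phi(X')$ and $s:U \to Y$ over $T$. A morphism $(X,Y,\xi) \to f^*C$ amounts to morphisms $a:X \to C$ and $b:Y \to C$ such that applying $b$ to the germ $\xi$ gives $\kappa_Ca$. This equation can be tested after composing with $e$, when it says that
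\[ \{(x',t) \in U : bs(x',t)=ae(x')\} \in \Phi(X'). \]
This holds exactly when the displayed subobject contains $D(X')$. Thus the morphisms $(X,Y,\xi) \to f^*C$ correspond, naturally in $C$, to morphisms into $C$ from the pushout of
\[ X \longleftarrow D(X') \stackrel{s}{\longrightarrow} Y. \]
So $f_!$ exists and is given by this pushout.

For the object $f^*C$ we may take $e=1_C$ and $U=C \times T$. The Frobenius map $f_!f^*C \to C \times f_!1$ is then the morphism
\[ C +_{D(C)} (C \times T) \longrightarrow C +_{C \times D(1)} (C \times T) \]
induced by the identities of the two summands. In a topos, a pushout along a monomorphism is also a pullback \cite[A2.4.3]{Elephant}. So the pullback of the two coprojections is $D(C)$ on the left and $C \times D(1)$ on the right. If $f$ is locally connected these subobjects of $C \times T$ coincide for all $C$.
\end{proof}

Combining this with Lemma \ref{lem:reduction}(1) we obtain

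\begin{thm}\label{thm:necessary}
Every EILC topos satisfies \textnormal{(F)}. \qed
\end{thm}

In particular the Schanuel topos, although Boolean, is not EILC.

\subsection{A filter from an essential morphism.}
\label{ssec:filter-from-morphism}
We deal separately with the surjectivity and the injectivity of Frobenius maps.

\begin{lem}\label{lem:epi}
Suppose that complete filters on $1$ are principal in every slice of $\ca E$. Then the Frobenius maps of any essential morphism into a slice of $\ca E$ are epimorphisms.
\end{lem}
\begin{proof}
By Lemma \ref{lem:reduction}(2), and after replacing $\ca E$ by a slice, it suffices to consider the counit $\varepsilon$ of an essential $g:\ca G \to \ca E$ with $g_!1=1$. Let $\Phi \subseteq \Omega$ be the pullback of $g_*g^*(\top)$ along the unit $\Omega \to g_*g^*\Omega$. A subobject $U \subseteq X$ is in $\Phi(X)$ if and only if $g^*U=g^*X$. By transposition this holds if and only if $\varepsilon_X$ factors through $U$. Thus $\Phi$ is a complete filter with $D(X)=\im(\varepsilon_X)$. Since $D(1)=1$ and $\Phi$ is principal, $D(X)=X$.
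\end{proof}

For the next lemma fix an essential $g:\ca G \to \ca E$ whose Frobenius maps are epimorphisms, and an object $B$ of $\ca E$. Write $W=g_!g^*$, with counit $\varepsilon:W \to 1$, and put $S=WB$ and $P=\Eq(S)$. For each $X$ one has the Frobenius map
\[ \gamma_X=(W\pi_1,\pi_2\varepsilon):W(X \times B) \longrightarrow WX \times B. \]
Call $r:X \to P$ \emph{admissible} when for all $w,w' \in W(X \times B)$,
\begin{equation}\label{eq:admissible}
\gamma_Xw=\gamma_Xw' \quad \Longrightarrow \quad \big(W\pi_2(w),W\pi_2(w')\big) \in r(\pi_1\varepsilon w).
\end{equation}
Note that the hypothesis of (\ref{eq:admissible}) gives $\varepsilon w=\varepsilon w'$, since $\pi_1\varepsilon=\varepsilon W\pi_1$.

\begin{lem}\label{lem:admissible}
There is a complete filter $\Phi$ in $P$ such that $\Phi(X)$ is the set of admissible morphisms $X \to P$.
\end{lem}
\begin{proof}
Condition (\ref{eq:admissible}) says that the family $r$ of equivalence relations contains a certain subobject of $X \times S \times S$. So the admissible morphisms $X \to P$ form an upward closed set with a least element. What must be shown is that they are represented by a subobject of $P$.

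Let $q:P \times S \to Q$ be the quotient, over $P$, by the universal equivalence relation. Given $r:X \to P$, define
\[ \lambda_r=q \circ (r\pi_1\varepsilon,W\pi_2):W(X \times B) \longrightarrow Q. \]
As $\gamma_X$ is the coequaliser of its kernel pair, $r$ is admissible if and only if $\lambda_r=\psi\gamma_X$ for some $\psi:WX \times B \to Q$. Such a $\psi$ is unique. It is a morphism over $P$, where $WX$ lies over $P$ by $r\varepsilon$.

Form the distributivity pullback in $\ca E$ of the composable pair
\[ Q \times B \longrightarrow P \times B \longrightarrow P, \]
obtaining $N \to P$ and an evaluation map $v:N \times B \to Q$. Form also the distributivity pullback in $\ca G$ of the image of this pair under $g^*$, obtaining $N' \to g^*P$, and let $c:g^*N \to N'$ be the comparison map. Write $\eta:g^*B \to g^*S$ for the unit of $g_! \dashv g^*$. By the universal property of $N'$, the morphism
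\[ g^*q \circ (1 \times \eta):g^*P \times g^*B \longrightarrow g^*Q \]
determines a section $\sigma:g^*P \to N'$.

By the universal property of $N$, morphisms $\psi:WX \times B \to Q$ over $P$ correspond to morphisms $WX \to N$ over $P$. By transposition these correspond to morphisms $\chi:g^*X \to g^*N$ lifting $g^*r$. The transposes of $\psi\gamma_X$ and of $\lambda_r$ are respectively
\[ g^*v \circ (\chi \times 1) \qquad \textnormal{and} \qquad g^*q \circ (g^*r \times \eta). \]
By the universal property of $N'$ they are equal if and only if $c\chi=\sigma \circ g^*r$. Let $\Psi \to g^*P$ be the pullback of $c$ along $\sigma$. Then factorisations of $\lambda_r$ through $\gamma_X$ correspond to liftings of $g^*r$ to $\Psi$, and hence to liftings of $r$ to
\[ \Phi=P \times_{g_*g^*P} g_*\Psi. \]
So every $r$ has at most one lifting to $\Phi$, and has one exactly when it is admissible. Thus $\Phi \to P$ is the required monomorphism.
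\end{proof}

\begin{thm}\label{thm:sufficient}
Every topos satisfying \textnormal{(U)} is EILC.
\end{thm}
\begin{proof}
By Lemma \ref{lem:reduction}(2), and after replacing $\ca E$ by a slice, it suffices to show that $\varepsilon_B$ is invertible when $g:\ca G \to \ca E$ is essential and $g_!1=1$. By Lemma \ref{lem:epi} the Frobenius maps of $g$, among them $\varepsilon_B$, are epimorphisms. So we have the complete filter $\Phi$ of Lemma \ref{lem:admissible}. Since $W1=1$ we have $\gamma_1=\varepsilon_B$, and so $D(1)$ is the kernel pair of $\varepsilon_B$.

For $b \in B$ consider the equivalence relation
\[ r(b)=\{(s,s') \in S \times S : \varepsilon s=\varepsilon s' \textnormal{ and } (\varepsilon s=b \Rightarrow s=s')\}. \]
We claim that $r:B \to P$ is admissible. Let $w,w' \in W(B \times B)$ satisfy $\gamma_Bw=\gamma_Bw'$, and put $b=\pi_1\varepsilon w$, $s=W\pi_2(w)$ and $s'=W\pi_2(w')$. Then
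\[ \varepsilon s=\pi_2\varepsilon w=\pi_2\varepsilon w'=\varepsilon s'. \]
Suppose that $\varepsilon s=b$, so that $\varepsilon w=\varepsilon w'=(b,b)$. The morphism
\[ WB \longrightarrow W(B \times B) \times_{B \times B} B \]
induced by the diagonal $\delta:B \to B \times B$ is a Frobenius map, and thus an epimorphism. So $w$ and $w'$ lie in the image of $W\delta$, on which $W\pi_1$ and $W\pi_2$ agree. Therefore $s=W\pi_1(w)=W\pi_1(w')=s'$, which proves the claim.

By (U), $D(1) \subseteq r(b)$ for all $b \in B$. Given $s,s'$ with $\varepsilon s=\varepsilon s'$, take $b=\varepsilon s$ to conclude that $s=s'$. Thus $\varepsilon_B$ is also a monomorphism.
\end{proof}

\subsection{The characterisation.}
\label{ssec:characterisation}
It remains to pass from a filter of equivalence relations to a filter of subobjects. This requires complements, which a Boolean piece provides.

\begin{thm}\label{thm:main}
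For a topos $\ca E$ with enough Boolean pieces, and in particular for a Boolean topos, the following are equivalent.
\begin{enumerate}
\item Every essential geometric morphism into $\ca E$ is locally connected.
\item $\ca E$ satisfies \textnormal{(F)}.
\item $\ca E$ satisfies \textnormal{(U)}.
\end{enumerate}
\end{thm}
\begin{proof}
In view of Theorems \ref{thm:necessary} and \ref{thm:sufficient}, it suffices to show that (F) fails when (U) does. Working in a slice of $\ca E$, let $\Phi$ be a non-principal complete filter in $\Eq(S)$, with least elements $D(X)$. Put
\[ T_0=\{(R,a,a') : R \in \Phi,\ (a,a') \in D(1)\}, \]
and let $V_0 \subseteq T_0$ be defined by $(a,a') \in R$. It is a proper subobject since $\Phi$ is not principal. Take $T \to T_0$ and $V \subseteq T$ as in Lemma \ref{lem:pieces}, and write $(R_t,a_t,a'_t)$ for the image of $t \in T$. By construction
\begin{equation}\label{eq:V-contains}
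(a_t,a'_t) \in R_t \;\Longrightarrow\; t \in V.
\end{equation}

For $U \in \Omega^T$ define
\[ \rho(U)=\{(a,a') : \forall t \in T \; (t \in U \vee (a,a') \in R_t)\}. \]
This is an equivalence relation on $S$, and it increases with $U$. Hence
\[ \Phi'=\{U \in \Omega^T : V \subseteq U \textnormal{ and } \rho(U) \in \Phi\} \]
is upward closed. When $V \subseteq U$, it follows from (\ref{eq:coboolean}) that for any truth value $\omega$,
\[ (t \in U) \vee \omega \quad \Longleftrightarrow \quad \big((\omega \Rightarrow t \in V) \Rightarrow t \in U\big). \]
Apply this with $\omega$ the truth value of $(a,a') \in R_t$. One finds that a subobject of $X \times T$ is in $\Phi'(X)$ if and only if it contains
\[ D'(X)=\big\{(x,t) : t \in V \,\vee\, \exists (a,a') \in D(X)(x) \; \big((a,a') \in R_t \Rightarrow t \in V\big)\big\}. \]
Thus $\Phi'$ is a complete filter on $T$, and $D'(1)=T$ by (\ref{eq:V-contains}).

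For $x \in T$ let $U_x=\{t \in T : t=x \Rightarrow t \in V\}$, which contains $V$. By (\ref{eq:coboolean}), every $t$ is equal to $x$ or lies in $U_x$. So $R_x \subseteq \rho(U_x)$, and hence $U_x \in \Phi'$. If $\Phi'$ were principal we would have $U_x=T$, and so $x \in V$, for all $x \in T$. This is impossible because $V$ is proper.
\end{proof}

\section{Minimal geometric morphisms}
\label{sec:minimal}

All toposes in this section are Grothendieck toposes. In Section \ref{ssec:jacobson} we extend Hemelaer's Jacobson condition from spaces to toposes and show that it is always sufficient. Its necessity, given enough Boolean pieces, is proved in Section \ref{ssec:converse}.

\subsection{A Jacobson condition.}
\label{ssec:jacobson}
If a point $x$ of a space lies in the closure of a point $y$, one has a natural transformation $x^* \to y^*$ between their stalk functors. This suggests the following substitute for closed points.

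\begin{defn}\label{def:minimal}
A geometric morphism $p:\ca G \to \ca E$ is \emph{minimal} when for all geometric morphisms $h:\ca H \to \ca G$ and $q:\ca H \to \ca E$, every natural transformation $q^* \to h^*p^*$ is invertible. A topos is \emph{grouplike} when its identity morphism is minimal.
\end{defn}

Thus $\ca E$ is grouplike when each category of geometric morphisms into $\ca E$ is a groupoid, which is the usual meaning of the term.

\begin{lem}\label{lem:minimal}
\begin{enumerate}
\item If $p:\ca G \to \ca E$ is minimal then so is $\ca G/p^*A \to \ca E/A$, for every $A \in \ca E$.
\item The inclusion of a grouplike closed subtopos is minimal.
\end{enumerate}
\end{lem}
\begin{proof}
(1): By the minimality of $p$, a transformation of the relevant kind is invertible at the objects $A \times B \to A$. Every object of $\ca E/A$ is a pullback of such objects, and inverse image functors preserve pullbacks.

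(2): Let $p$ be the closed subtopos determined by $V \subseteq 1$. Given $\alpha:q^* \to h^*p^*$, the component $\alpha_V$ has codomain $0$. So $q^*V=0$ and $q$ factors through $p$. Since $p$ is an inclusion, $\alpha$ comes from a transformation between morphisms into the subtopos, and so is invertible.
\end{proof}

The next lemma is a case of the representation of distributions by complete spreads, due to Bunge and Funk \cite{BF}; see also \cite{Pitts} for the change of base involved. We include a direct proof.

\begin{lem}\label{lem:span}
Let $\mu:\ca E \to \ca G$ be a functor which preserves colimits and the terminal object. Then there are geometric morphisms $h:\ca H \to \ca G$ and $q:\ca H \to \ca E$ such that $h$ is essential, the counit $h_!h^* \to 1$ is invertible, and $\mu \cong h_!q^*$.
\end{lem}
\begin{proof}
Choose small full generating subcategories $\ca C \subseteq \ca E$ and $\ca D \subseteq \ca G$, closed under finite limits, with $\mu\ca C \subseteq \ca D$. Let $\ca K$ be the category of morphisms $Y \to \mu C$ with $Y \in \ca D$ and $C \in \ca C$, written $(Y,C)$ for short. It has the terminal object $(1,1)$. The pullback of $(Y_1,C_1) \to (Y_0,C_0) \leftarrow (Y_2,C_2)$ is $(Y,C)$, where
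\[ C=C_1 \times_{C_0} C_2, \qquad Y=(Y_1 \times_{Y_0} Y_2) \times_{\mu C_1 \times_{\mu C_0} \mu C_2} \mu C. \]
Consider the families
\begin{itemize}
\item[(a)] $(Y_i,C) \to (Y,C)$, for $(Y_i \to Y)_i$ jointly epimorphic in $\ca G$, and
\item[(b)] $(Y \times_{\mu C} \mu C_i,C_i) \to (Y,C)$, for $(C_i \to C)_i$ jointly epimorphic in $\ca E$.
\end{itemize}
Each kind is stable under pullback. Let $\ca H$ be the topos of sheaves for this coverage.

For $Z \in \ca G$ define $(h^*Z)(Y,C)=\ca G(Y,Z)$. The sheaf condition for (a) is clear. For (b) it says that $Y$ is obtained by gluing the objects $Y \times_{\mu C} \mu C_i$ along the objects $Y \times_{\mu C} \mu(C_i \times_C C_j)$. This holds because $\mu$ preserves colimits and colimits in $\ca G$ are stable under pullback. The functor $h^*$ has a left adjoint $h_!$, which sends the sheaf associated with $(Y,C)$ to $Y$. By (a), $h^*$ preserves jointly epimorphic families, and so it is an inverse image functor. For $Z \in \ca D$ the sheaf $h^*Z$ is represented by $(Z,1)$. Hence the counit is invertible on $\ca D$, and so everywhere.

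The functor $\ca C \to \ca K$ given by $C \mapsto (\mu C,C)$ is right adjoint to the projection, and it preserves covers by (b). It therefore defines a geometric morphism $q$. The functors $h_!q^*$ and $\mu$ preserve colimits and agree on $\ca C$, so they are isomorphic.
\end{proof}

\begin{thm}\label{thm:jacobson}
A Grothendieck topos which admits a jointly surjective family of minimal morphisms is EILC.
\end{thm}
\begin{proof}
The hypothesis passes to slices by Lemma \ref{lem:minimal}(1). So by Lemma \ref{lem:reduction}(2) it suffices to show that $p^*\varepsilon$ is invertible, where $p:\ca G \to \ca E$ is minimal and $\varepsilon$ is the counit of an essential morphism $g$ into $\ca E$ with $g_!1=1$. Whatever the domain of $g$, the functor $g_!g^*$ has a right adjoint, so Lemma \ref{lem:span} applies to $\mu=p^*g_!g^*$. The transformation $p^*\varepsilon:h_!q^* \to p^*$ has a transpose $\alpha:q^* \to h^*p^*$, which is invertible since $p$ is minimal. Now $p^*\varepsilon$ is the composite of $h_!\alpha$ with the invertible counit of $h_! \dashv h^*$.
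\end{proof}

\begin{exam}
Comparable frame homomorphisms out of a regular frame are equal. So the topos of sheaves on a regular locale is grouplike, and hence EILC, whether or not the locale has points.
\end{exam}

\subsection{The converse.}
\label{ssec:converse}
Regard a transformation $q^* \to m^*$ as a homomorphism of models. If it is not surjective, then the subobjects containing everything that it misses should form a non-principal filter. On a Boolean piece this filter is complete.

\begin{prop}\label{prop:pieces-minimal}
If $\ca E$ satisfies \textnormal{(F)}, then every Boolean piece of $\ca E$ is minimal.
\end{prop}
\begin{proof}
Let $p:\ca B \to \ca E$ be a Boolean piece, given by $V \subseteq T$. Let $h:\ca H \to \ca B$, put $m=ph$, and let $\alpha:q^* \to m^*$. By Barr's theorem $\ca H$ receives a surjection from a Boolean Grothendieck topos, so we may assume that $\ca H$ is Boolean.

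We show first that each $\alpha_B$ is an epimorphism. Let $Z \subseteq m^*B$ be the complement of its image. For $X \in \ca E$ let $\Phi(X)$ be the set of subobjects $U \subseteq p^*(X \times B)$ such that
\[ \im(\alpha_X) \times Z \subseteq h^*U. \]
As in Section \ref{ssec:pieces}, we identify these with certain subobjects of $X \times B \times T$ containing $X \times B \times V$. The sets $\Phi(X)$ are upward closed, and stable under restriction in $X$ by the naturality of $\alpha$. Membership of $\Phi(X)$ can be tested on a jointly epimorphic family into $X$, because $q^*$ preserves such families. Thus $\Phi$ is a subobject of $\Omega^{B \times T}$. On subobjects of $p^*(X \times B)$, $h^*$ is a map of complete Boolean algebras preserving joins and complements, and so it preserves all meets. Hence $\Phi$ is a complete filter, and by (F) it is principal.

The complement of the diagonal of $p^*B$ belongs to $\Phi(B)$, since $\im(\alpha_B)$ and $Z$ are disjoint. So the least element $U_1 \subseteq p^*B$ of $\Phi(1)$ is such that $p^*B \times U_1$ is disjoint from the diagonal. Therefore $U_1=0$, and $Z \subseteq h^*U_1=0$ as required.

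To see that $\alpha_B$ is a monomorphism, put $A=B \times B$ and let $K \subseteq q^*A$ be the kernel pair of $\alpha_B$. In $\ca H/K$ one has the generic element $(b_1,b_2)$ of $K$. It lifts $q$ to a morphism $\ca H/K \to \ca E/A$, and its image under $\alpha$ lifts $h$ to a morphism $\ca H/K \to \ca B/p^*A$. Now $\ca E/A$ satisfies (F), and $\ca B/p^*A$ is a Boolean piece of it. So by what we have just proved, the transformation which $\alpha$ induces between these liftings has epimorphic components. Its component at the diagonal $B \to A$ is the inclusion of the truth value of $b_1=b_2$ in that of $\alpha_Bb_1=\alpha_Bb_2$. The latter is true, so $b_1=b_2$.
\end{proof}

Theorem \ref{thm:necessary}, Proposition \ref{prop:pieces-minimal} and Theorem \ref{thm:jacobson} together give

\begin{thm}\label{thm:main-geometric}
For a Grothendieck topos $\ca E$ with enough Boolean pieces the following are equivalent.
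\begin{enumerate}
\item $\ca E$ is EILC.
\item Every Boolean piece of $\ca E$ is minimal.
\item $\ca E$ admits a jointly surjective family of minimal morphisms. \qed
\end{enumerate}
\end{thm}

\section{Examples of EILC toposes}
\label{sec:examples}

We now determine the EILC toposes in several familiar classes. Boolean Grothendieck toposes are treated in Section \ref{ssec:boolean} and specialised to permutation groups in Section \ref{ssec:groups}. Spaces and schemes are the subject of Section \ref{ssec:schemes}, and presheaves of Section \ref{ssec:presheaves}.

\subsection{Boolean Grothendieck toposes.}
\label{ssec:boolean}
Let $\ca A$ be the smallest class of morphisms of a Grothendieck topos which contains the monomorphisms, is closed under composition and pullback, and has the following two properties.
\begin{itemize}
\item (Sums) If each $B_i \to A$ is in $\ca A$, then so is $\coprod_i B_i \to A$.
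\item (Descent) If the pullbacks of $u$ along the members of a jointly epimorphic family are in $\ca A$, then so is $u$.
\end{itemize}

\begin{thm}\label{thm:boolean}
For a Boolean Grothendieck topos $\ca E$ the following are equivalent.
\begin{enumerate}
\item $\ca E$ is EILC.
\item Every morphism of $\ca E$ is in $\ca A$.
\item $\ca E$ is grouplike.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2): Let $u:T \to A$. For $X \in \ca E/A$ let $I(X)$ be the set of subobjects $J \subseteq X \times_A T$ whose projection to $X$ is in $\ca A$. By closure under pullback and descent, $I$ is a subobject of $\Omega^T$ in $\ca E/A$. It is downward closed, since $\ca A$ contains the monomorphisms and is closed under composition. Any union of subobjects is a disjoint union of smaller ones, as one sees by well-ordering the index set. So $I(X)$ is closed under unions, and the complements of the members of $I$ form a complete filter on $T$. By Theorem \ref{thm:necessary} this filter is principal, which means that some global element of $I$ contains all elements of $I$. Since $I$ contains the singletons, this global element is $T$, and so $u \in \ca A$.

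(2)$\Rightarrow$(3): Let $\alpha:q^* \to m^*$ be a transformation between inverse image functors out of $\ca E$. Consider the class of $u:B \to A$ for which
\[ q^*B \longrightarrow q^*A \times_{m^*A} m^*B \]
is invertible. It is closed under composition, and under pullback and sums because $q^*$ and $m^*$ preserve these. It satisfies descent because $q^*$ preserves jointly epimorphic families. It contains the coprojections $1 \to 1+1$, and hence all monomorphisms since $\ca E$ is Boolean. So it contains $\ca A$, and taking $A=1$ shows that $\alpha$ is invertible.

(3)$\Rightarrow$(1) follows from Theorem \ref{thm:jacobson}.
\end{proof}

\begin{rem}
A dependent product along a sum is an ordinary product of dependent products. Distributivity pullbacks compose, and are stable under base change, by Lemmas 2.2.4 and 2.2.5 of \cite{Weber}. Thus condition (2) gives a recipe for all distributivity pullbacks of $\ca E$, by transfinite iteration of (\ref{eq:pi-in-sets}) and gluing. The generation of $\ca A$ is analogous to Deissler's rank for minimal models \cite{Deissler}, and to Malicki's orbit trees \cite{Malicki}.
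\end{rem}

\begin{exam}\label{ex:prodiscrete}
Suppose that every open subgroup of $G$ contains an open normal subgroup, as when $G$ is profinite. A projection $G/U \to G/U'$ becomes a sum of isomorphisms after pulling back to $G/N$, where $N \subseteq U$ is open and normal. By descent and sums, every morphism of $\Cont(G)$ is then in $\ca A$. So $\Cont(G)$ is grouplike and EILC.
\end{exam}

\subsection{Permutation groups.}
\label{ssec:groups}
Let $G$ be a closed subgroup of $S_\infty$, and choose open subgroups $G=U_0 \supseteq U_1 \supseteq \cdots$ forming a base at the identity. A sequence $(g_n)$ is \emph{left Cauchy} when for each $k$ the cosets $g_nU_k$ are eventually constant. These are the Cauchy sequences of any compatible left-invariant metric. So $G$ has a complete such metric exactly when all left Cauchy sequences converge. The connection between this property and self-embeddings, which appears in the first half of the next proof, is due to Gao \cite{Gao}.

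\begin{thm}\label{thm:cli}
For a closed subgroup $G$ of $S_\infty$, the topos $\Cont(G)$ is EILC if and only if $G$ has a compatible complete left-invariant metric.
\end{thm}
\begin{proof}
Suppose that $\Cont(G)$ is EILC and let $(g_n)$ be left Cauchy. For $x$ in a continuous $G$-set the sequence $(g_nx)$ is eventually constant. Taking its eventual value defines an endomorphism of the forgetful functor $\Cont(G) \to \Set$, which is invertible by Theorem \ref{thm:boolean}. In particular the pointwise limit of $(g_n)$ on $\A$ is a permutation. Since $G$ is closed, $(g_n)$ converges in $G$.

Conversely suppose that left Cauchy sequences converge. By Theorem \ref{thm:main} it suffices to verify (F). A slice of $\Cont(G)$ is a product of categories $\Cont(U)$ with $U$ an open subgroup, and open subgroups inherit the hypothesis. So it is enough to consider a complete filter on $T$ in $\Cont(G)$ itself. Let $t \in D(1)$ and $x \in X$. We must show that $(x,t) \in D(X)$.

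Applying Lemma \ref{lem:D-covers} to the epimorphisms $G/U_{n+1} \to G/U_n$, choose $g_n \in G$ recursively so that
\[ g_{n+1}U_n=g_nU_n \qquad \textnormal{and} \qquad (g_nU_n,t) \in D(G/U_n). \]
The sequence $(g_n)$ is left Cauchy, so it has a limit $g$, and $gU_n=g_nU_n$ for all $n$. Choose $n$ such that $U_n$ fixes $g^{-1}x$. The equivariant map $G/U_n \to X$ given by $kU_n \mapsto kg^{-1}x$ sends $g_nU_n$ to $x$. So $(x,t) \in D(X)$ by Lemma \ref{lem:D-covers}.
\end{proof}

For instance $\Cont(\mathbb{Z}^{\mathbb{N}})$ is EILC. The classifying toposes of the automorphism groups of $(\mathbb{Q},<)$ and of the random graph are not, since these homogeneous structures have proper self-embeddings.

\subsection{Spaces and schemes.}
\label{ssec:schemes}
A space is \emph{Jacobson} when every non-empty locally closed subset contains a closed point. Let us say that it has \emph{enough locally closed points} when every such subset contains a locally closed point. This is true of Jacobson spaces and of $T_D$ spaces. It is also true of schemes, because a non-empty closed subset of an affine scheme has a closed point. In the next result, sufficiency is due to Hemelaer \cite{Hemelaer}.

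\begin{prop}\label{prop:spaces}
Let $X$ be a space with enough locally closed points. Then $\Sh(X)$ is EILC if and only if $X$ is Jacobson.
\end{prop}
\begin{proof}
If $X$ is Jacobson then its closed points are jointly surjective, and they are minimal by Lemma \ref{lem:minimal}(2). So Theorem \ref{thm:jacobson} applies. If $X$ is not Jacobson, then some point $y$ is closed in an open set $O$ without being closed in $X$. Choose $x \neq y$ in the closure of $y$, so that $x \notin O$. The transformation $x^* \to y^*$ is not invertible at $O$, so the Boolean piece $y$ is not minimal. By Proposition \ref{prop:pieces-minimal} and Theorem \ref{thm:necessary}, $\Sh(X)$ is not EILC.
\end{proof}

For the \'etale topos we use the following facts from \cite[Expos\'e VIII, Sections 2, 6 and 7]{SGA4}. The subsheaves of a scheme \'etale over $X$ are its open subschemes. A closed immersion induces the inclusion of the corresponding closed subtopos. The \'etale topos of a field is the classifying topos of its absolute Galois group. Finally, if $x$ is in the closure of $y$, then there is a natural transformation $\bar{x}^* \to \bar{y}^*$ between the stalk functors at geometric points over them.

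\begin{thm}\label{thm:schemes}
For a scheme $X$ the following are equivalent.
\begin{enumerate}
\item $X$ is Jacobson.
\item The small Zariski topos of $X$ is EILC.
\item The small \'etale topos of $X$ is EILC.
\end{enumerate}
\end{thm}
\begin{proof}
The equivalence of (1) and (2) is a case of Proposition \ref{prop:spaces}. If $y$ is closed in an open subscheme $O \subseteq X$, then $\mathrm{Spec}\,k(y) \to O$ is a closed immersion, and so $y$ gives a Boolean piece $p_y$ of the \'etale topos.

These pieces are jointly surjective. Indeed, a proper subsheaf pulls back along some section to a proper open subscheme $O'$ of an affine scheme $X'$ \'etale over $X$. Choose a closed point $y'$ of $X'$ outside $O'$. The image of a morphism locally of finite type from the spectrum of a field is closed in some affine open \cite[Tag 01TA]{Stacks}. So the image $y$ of $y'$ is locally closed in $X$, and the subsheaf remains proper under $p_y^*$.

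If $X$ is Jacobson then every locally closed point $y$ is closed. So each $p_y$ is minimal, by Example \ref{ex:prodiscrete} and Lemma \ref{lem:minimal}(2). If $X$ is not Jacobson, take $x$, $y$ and $O$ as in the proof of Proposition \ref{prop:spaces}. Then $\bar{x}^* \to \bar{y}^*$ is not invertible at $O$, and so $p_y$ is not minimal. The result now follows from Theorem \ref{thm:main-geometric}.
\end{proof}

The implication (1)$\Rightarrow$(3) answers Hemelaer's question. Once the $p_y$ are known to be jointly surjective, it can also be deduced from his results on closed subtoposes and compact groups.

\subsection{Presheaves.}
\label{ssec:presheaves}
For presheaf toposes (F) is equivalent to being EILC, with no hypothesis on Boolean pieces. The argument also works over a base topos, a case left undecided in \cite{Hemelaer}.

\begin{prop}\label{prop:presheaves}
Let $\ca S$ be an EILC topos and $C$ a category in $\ca S$. Then the topos $\PSh_{\ca S}(C)$ of internal presheaves is EILC if and only if it satisfies \textnormal{(F)}, if and only if $C$ is a groupoid.
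\end{prop}
\begin{proof}
The first condition implies the second by Theorem \ref{thm:necessary}. Assume (F), and let $e:\ca S/C_0 \to \PSh_{\ca S}(C)$ be the essential morphism whose inverse image forgets the action. The presheaf $B=e_!1$ consists of the arrows of $C$, indexed by their domains. The Frobenius map $e_!e^*B \to B \times B$ sends a composable pair $(k,l)$ to $(k,lk)$, and it is an epimorphism by Lemma \ref{lem:epi}. So for each arrow $k$ the pair $(k,1)$ is in its image. Thus every arrow has a left inverse, and $C$ is a groupoid.

If $C$ is a groupoid, then $B$ is well-supported and $\PSh_{\ca S}(C)/B \simeq \ca S/C_0$, which is EILC by Lemma \ref{lem:reduction}(1). By \cite[Section 3]{Hemelaer}, a topos whose slice over a well-supported object is EILC is itself EILC.
\end{proof}

\begin{thebibliography}{99}

\bibitem{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier. \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 2}. Lecture Notes in Math. 270, Springer, 1972.

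\bibitem{BP} M. Barr and R. Par\'e. Molecular toposes. \emph{J. Pure Appl. Algebra}, 17:127--152, 1980.

\bibitem{BF} M. Bunge and J. Funk. \emph{Singular coverings of toposes}. Lecture Notes in Math. 1890, Springer, 2006.

\bibitem{Deissler} R. Deissler. Minimal models. \emph{J. Symbolic Logic}, 42:254--260, 1977.

\bibitem{GP} M. J. Gabbay and A. M. Pitts. A new approach to abstract syntax with variable binding. \emph{Formal Aspects of Computing}, 13:341--363, 2002.

\bibitem{Gao} S. Gao. On automorphism groups of countable structures. \emph{J. Symbolic Logic}, 63:891--896, 1998.

\bibitem{GS} R. Garner and T. Streicher. An essential local geometric morphism which is not locally connected though its inverse image part defines an exponential ideal. arXiv:2105.10143, 2021.

\bibitem{Hemelaer} J. Hemelaer. Toposes over which essential implies locally connected. arXiv:2204.02749, 2022.

\bibitem{HR} J. Hemelaer and M. Rogers. An essential, hyperconnected, local geometric morphism that is not locally connected. \emph{Appl. Categ. Structures}, 29:573--576, 2021.

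\bibitem{Elephant} P. T. Johnstone. \emph{Sketches of an elephant: a topos theory compendium}. Oxford University Press, 2002.

\bibitem{KL} G. M. Kelly and F. W. Lawvere. On the complete lattice of essential localizations. \emph{Bull. Soc. Math. Belg. S\'er. A}, 41:289--319, 1989.

\bibitem{Malicki} M. Malicki. On Polish groups admitting a compatible complete left-invariant metric. \emph{J. Symbolic Logic}, 76:437--447, 2011.

\bibitem{Menni} M. Menni. Essential vs Molecular. Message to the category theory mailing list, 3 May 2017, as reported in \cite{Hemelaer}.

\bibitem{Pitts} A. M. Pitts. On product and change of base for toposes. \emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.}, 26:43--61, 1985.

\bibitem{Stacks} The Stacks Project Authors. \emph{The Stacks Project}.

\bibitem{Weber} M. Weber. Polynomials in categories with pullbacks. \emph{Theory Appl. Categ.}, 30:533--598, 2015.

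\bibitem{Wraith} G. C. Wraith. Artin glueing. \emph{J. Pure Appl. Algebra}, 4:345--348, 1974.

\end{thebibliography}

\end{document}
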